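\documentclass[reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}

\title[Optimal smoothing estimates for the Dirac--Coulomb equation]{Optimal constants of smoothing estimates\\ for the Dirac--Coulomb equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C15, 35B65, 35Q41}
\keywords{Dirac--Coulomb equation; smoothing estimates; optimal constants; Coulomb wave functions}

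\begin{document}

\begin{abstract}
We extend Suzuki's formula for the optimal constants of smoothing estimates from the free Dirac equation to the Dirac--Coulomb equation, for every dimension $d\ge2$, every mass and every subcritical coupling $a$. For a class of weights containing $|x|^{-s}$, $s>1$, we prove that the lowest partial wave dominates at each energy. In the massless case this gives the optimal constant and the extremisers of the estimate of Cacciafesta and S\'er\'e. In the massive case with $a\neq0$ we show that the estimate holds on the whole continuous subspace exactly when $3/2<s<1+\sqrt{(d-1)^2-4a^2}$. For $d\ge3$ we find its optimal constant in closed form throughout this range. For the weight $|x|^{-2}$ and positive mass, the constant tends to twice the free constant as $a\to0$.
\end{abstract}
\maketitle

\section{Introduction}

Smoothing estimates control a weighted space-time $L^2$ norm of a dispersive wave by the $L^2$ norm of its data. They go back to Kato \cite{Kat} and Kato and Yajima \cite{KY}. For the free Schr\"odinger equation, Simon \cite{Sim} computed two optimal constants. Walther \cite{Wal} and Bez, Saito and Sugimoto \cite{BSS} then gave formulae for general radial weights; see also \cite{BS}.

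This paper concerns the Dirac equation $i\partial_tu=Hu$. Let $d\ge2$ and $N=2^{\lfloor(d+1)/2\rfloor}$, and let $\alpha_1,\dots,\alpha_{d+1}$ be Hermitian $N\times N$ matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}I$. Writing $\alpha=(\alpha_1,\dots,\alpha_d)$, we consider the distinguished self-adjoint realisation (see Section \ref{sec:partial}) of
\[
H=-i\alpha\cdot\nabla+m\alpha_{d+1}-\frac{a}{|x|},\qquad m\ge0,\qquad 0\le a<\kappa_0:=\frac{d-1}2 .
\]
Negative couplings are covered by passing to $-H$. Let $\Pi$ be the spectral projection of $H$ onto $\{|E|>m\}$, and put $D=(H^2-m^2)^{1/2}$ on its range. For Borel functions $w,\psi\colon(0,\infty)\to[0,\infty)$, we denote by $C_{m,a}(w,\psi)\in[0,\infty]$ the optimal constant in
\begin{equation}\label{eq:est}
\int_\R\int_{\R^d}w(|x|)\,\bigl|\,|H|^{-1/2}\psi(D)e^{-itH}\Pi u_0(x)\bigr|^2\,dx\,dt\le C\|u_0\|_{L^2}^2 .
\end{equation}
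An unbounded multiplier is handled by spectral cut-offs and a monotone limit. If $0<C_{m,a}<\infty$, an extremiser is a non-zero $u_0$ that gives equality with this constant. Throughout, $\N=\{0,1,2,\dots\}$.

The free case was settled by Ikoma \cite{Iko} for $d=2$, by Ikoma and Suzuki \cite{IS} for $d=3$, and by Suzuki in general.

\begin{theorem}[{\cite[Theorem 1.6]{Suz}}]\label{thm:free}
Put $\lambda_k(p)=\pi\psi(p)^2\int_0^\infty rw(r)J_{k+d/2-1}(pr)^2\,dr$. Then
\[
C_{m,0}(w,\psi)=\sup_{k\in\N}\esssup_{p>0}\widetilde\lambda_k(p),\qquad
\widetilde\lambda_k=\lambda_k+\lambda_{k+1}+\frac{m}{\sqrt{p^2+m^2}}|\lambda_k-\lambda_{k+1}| .
\]
\end{theorem}

Later papers of Suzuki study the dependence on $k$ and $d$ in the free case \cite{Suz2,Suz3} and treat the harmonic oscillator \cite{Suz4}. Less is known for $a>0$, where the potential is both scaling-critical and of long range. Cacciafesta and S\'er\'e \cite{CS}, adapting the method of \cite{BPST}, proved \eqref{eq:est} with an unspecified constant for
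\begin{equation}\label{eq:CS}
m=0,\quad d=2,3,\quad (w,\psi)=(r^{-s},p^{(2-s)/2}),\quad 1<s<1+2\gamma_0,\qquad \gamma_0:=\sqrt{\kappa_0^2-a^2}.
\end{equation}
Their argument uses a homogeneity that is lost when $m>0$. For $m>0$ and $d=3$, Cacciafesta, Danesi and S\'er\'e \cite{CDS} obtained Strichartz estimates on the half of the spectrum where the potential is repulsive. For Schr\"odinger operators, attractive long-range potentials are known to change the resolvent bounds at the threshold \cite{FS}. We know of no earlier optimal constant for $a>0$.

To state our results, let $k\in\N$, $\epsilon\in\{1,-1\}$ and $|E|>m$, and set
\[
\kappa=\kappa_0+k,\quad \gamma=\sqrt{\kappa^2-a^2},\quad p=\sqrt{E^2-m^2},\quad \eta=\frac{aE}p,\quad \mu=\frac{\epsilon m}{E},\quad K=\sqrt{\gamma^2+\eta^2}.
\]
Let $U=F_{\gamma-1}$ and $V=F_\gamma$ be the regular Coulomb wave functions \eqref{eq:F} with parameter $\eta$, and define
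\begin{gather}
\cD=\gamma^{-2}\bigl(\kappa(\kappa+\mu\gamma)U^2+\kappa(\kappa-\mu\gamma)V^2+2(1-\mu^2)\eta KUV\bigr)\ge0,\label{eq:D}\\
\Lambda_{k,\epsilon}(E)=\frac{2\psi(p)^2}{p}\int_0^\infty w(r)\cD(pr)\,dr .\notag
\end{gather}

\begin{theorem}\label{thm:main}
For all $d\ge2$, $m\ge0$, $0\le a<\kappa_0$ and all Borel $w,\psi\ge0$,
\[
C_{m,a}(w,\psi)=\sup_{k\in\N,\ \epsilon=\pm1}\ \esssup_{|E|>m}\Lambda_{k,\epsilon}(E).
\]
If this number is positive and finite, an extremiser exists exactly when some $\Lambda_{k,\epsilon}$ takes this value on a set of positive measure.
\end{theorem}

When $a=0$ we have $F_\ell(\rho)^2=\frac\pi2\rho J_{\ell+1/2}(\rho)^2$. Hence $\max_\epsilon\Lambda_{k,\epsilon}=\widetilde\lambda_k$, and we recover Theorem \ref{thm:free}. Theorem \ref{thm:main} itself follows from an eigenfunction expansion, and the real work lies in evaluating the suprema. The next result removes the supremum over partial waves and over the sign of the energy.

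\begin{theorem}\label{thm:lowest}
Suppose that $rw(r)$ is completely monotone. Then $\Lambda_{k,\epsilon}(E)\le\Lambda_{0,1}(|E|)$ for all $k$, $\epsilon$ and $|E|>m$. In particular, $C_{m,a}(w,\psi)=\esssup_{E>m}\Lambda_{0,1}(E)$.
\end{theorem}

This applies to Yukawa weights and to $r^{-s}$ with $s>1$. For the latter we obtain explicit values. The first is the sharp form of \eqref{eq:CS}, in every dimension.

\begin{theorem}\label{thm:massless}
Let $d\ge2$, $m=0$ and $(w,\psi)=(r^{-s},p^{(2-s)/2})$. Then $C_{0,a}<\infty$ if and only if $1<s<1+2\gamma_0$, and in this range
\[
C_{0,a}=\frac{2^{s-1}\kappa_0^2}{\pi}\int_\R\left|\frac{\Gamma(\gamma_0-\frac{s-1}2+it)\,\Gamma(\frac{s-1}2+i(a+t))}{\Gamma(\gamma_0+\frac{s+1}2+it)}\right|^2e^{\pi(a+t)}\,dt .
\]
If $a>0$, the extremisers are precisely the non-zero data of positive energy in the partial waves with $k=0$.
\end{theorem}

In the massive case there is no scaling, and the supremum over $E$ has to be located.

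\begin{theorem}\label{thm:massive}
Let $d\ge2$, $m>0$, $a>0$ and
\[
w(r)=r^{-s},\qquad \psi(p)=(p^2+\theta^2m^2)^{(2-s)/4},\qquad
\theta=\begin{cases}1,&s\le2,\\ a/\kappa_0,&s>2.\end{cases}
\]
Then $C_{m,a}<\infty$ if and only if $3/2<s<1+2\gamma_0$. If $d\ge3$, then throughout this range
\begin{equation}\label{eq:value}
C_{m,a}=2^s\pi\Bigl(\frac a\theta\Bigr)^{s-2}\frac{\Gamma(2s-1)\Gamma(2\gamma_0+1-s)}{\Gamma(s)^2\,\Gamma(2\gamma_0+s)}
\left(2\kappa_0^2+(s-1)\kappa_0-\frac{(s-2)(4\gamma_0^2-(s-1)^2)}{2(2s-3)}\right),
\end{equation}
and no extremiser exists.
\end{theorem}

For $s\le2$ the multiplier in \eqref{eq:est} is $|H|^{(1-s)/2}$, as in \eqref{eq:CS}. For $s>2$ it is the comparable operator $|H|^{-1/2}(H^2-E_0^2)^{(2-s)/4}$, where $E_0=m\gamma_0/\kappa_0$ is the ground state energy.

\begin{remark}
For $s=2$ and $d\ge3$, formula \eqref{eq:value} reads
\[
C_{m,a}(r^{-2},1)=\frac{2\pi d(d-1)}{\gamma_0(4\gamma_0^2-1)},\qquad m>0,\quad a>0,\quad \gamma_0>1/2 .
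\]
For the hydrogen-like atom in $\R^3$, the Kato--Yajima estimate therefore holds for $a<\sqrt3/2$, and for $a>0$ its optimal constant is $12\pi/(\sqrt{1-a^2}\,(3-4a^2))$. In any dimension the limit as $a\downarrow0$ is $4\pi/(d-2)$, whereas $C_{m,0}(r^{-2},1)=2\pi/(d-2)$ by \cite[Theorem 1.8]{Suz}.
\end{remark}

\begin{remark}
One case is left incomplete. For $d=2$ and $m>0$ we determine the range of $s$, we express $C_{m,a}$ as the supremum over $E$ of the explicit integral \eqref{eq:Lambda}, and we show that \eqref{eq:value} is a lower bound. We do not prove that this bound is an equality.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects facts on gamma functions and Coulomb wave functions. Theorems \ref{thm:main} and \ref{thm:lowest} are proved in Sections \ref{sec:partial} and \ref{sec:lowest}, and Theorems \ref{thm:massless} and \ref{thm:massive} in Section \ref{sec:explicit}. Section \ref{sec:free} answers a question from \cite{Suz} on the free equation.

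\section{Preliminaries}\label{sec:prelim}

For $c>0$, $c+h>0$ and $n>-1$, put
\[
W_{c,h}(t)=\left|\frac{\Gamma(c+it)}{\Gamma(c+h+it)}\right|^2,\qquad
\omega_n(y)=\frac{e^{\pi y}}{2\pi}\Bigl|\Gamma\Bigl(\frac{n+1}2+iy\Bigr)\Bigr|^2 .
\]
By Stirling's formula, $W_{c,h}(t)\sim|t|^{-2h}$ as $|t|\to\infty$ and $\omega_n(y)\sim y^n$ as $y\to+\infty$. We also have
\[
\omega_0(y)=\frac1{1+e^{-2\pi y}},\qquad \omega_1(y)=\frac{y}{1-e^{-2\pi y}},\qquad \omega_{n+2}(y)=\Bigl(\frac{(n+1)^2}4+y^2\Bigr)\omega_n(y).
\]
The next lemma is classical in nature: (ii) is a Barnes-type integral, and for (iii) see \cite{AR}. We include short proofs.

\begin{lemma}\label{lem:gamma}
\textup{(i)} If $h>1/2$, then $\|W_{c,h}\|_1=\dfrac{2\pi\,\Gamma(2c)\Gamma(2h-1)}{\Gamma(h)^2\Gamma(2c+2h-1)}$.

\textup{(ii)} If $c>0$ and $n>-1/2$, then
\[
\int_\R W_{c,n+1}(t)W_{n+1/2,-n}(\eta+t)\,dt=\|W_{c,n+1}\|_1\,W_{c+n+1/2,-n}(\eta).
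\]

\textup{(iii)} For real $y$, the function $x\mapsto\log|\Gamma(x+iy)|$ is convex on $[1/2,\infty)$. Hence $\omega_n(y)$ is log-convex in $n\ge0$, and $\omega_n^2\le W_{n+1/2,-n}$ for $n\ge0$.
\end{lemma}

\begin{proof}
Let $h>0$. The Fourier transform of $e^{-cz}(1-e^{-z})^{h-1}1_{z>0}/\Gamma(h)$ is $\Gamma(c+it)/\Gamma(c+h+it)$, so (i) is Plancherel's theorem. Computing the autocorrelation of this function by Euler's integral, we find $W_{c,h}(t)=\int e^{-itz}\check W_{c,h}(z)\,dz$ with
\[
\check W_{c,h}(z)=\frac{\Gamma(2c)}{\Gamma(h)\Gamma(2c+h)}\,e^{-c|z|}\,{}_2F_1(2c,1-h;2c+h;e^{-|z|})\in L^1(\R).
\]
Let $-1/2<n<0$. The hypergeometric factor of $\check W_{n+1/2,-n}$ is $(1-e^{-|z|})^{-2n-1}$. Euler's transformation
\[
(1-x)^{-2n-1}{}_2F_1(2c,-n;2c+n+1;x)={}_2F_1(2c+2n+1,n+1;2c+n+1;x)
\]
and (i) give $2\pi\check W_{c,n+1}\check W_{n+1/2,-n}=\|W_{c,n+1}\|_1\check W_{c+n+1/2,-n}$. This proves (ii) for such $n$. Now write each $|\Gamma(x+it)|^2$ as $\Gamma(x+it)\Gamma(x-it)$. Both sides of (ii) are then holomorphic in $\re n>-1/2$, since the integrand is $O(t^{-2})$ locally uniformly in $n$. Thus (ii) holds in general.

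The harmonic function $\re(\log\Gamma)''$ tends to $0$ at infinity in $\{\re z\ge1/2\}$. On the boundary line it equals $\pi^2/(2\cosh^2\pi y)$, by the reflection formula. It is therefore non-negative, which gives the convexity. Finally $\omega_n^2\le\omega_0\omega_{2n}=\omega_0^2W_{n+1/2,-n}$, and $\omega_0<1$.
\end{proof}

For $\ell>-1$ and $\eta\in\R$, the regular Coulomb wave function is the real function
\begin{equation}\label{eq:F}
F_\ell(\rho)=\frac{2^\ell e^{\pi\eta/2}|\Gamma(\ell+1+i\eta)|}{\Gamma(2\ell+2)}\,\rho^{\ell+1}e^{-i\rho}\,{}_1F_1(\ell+1+i\eta;2\ell+2;2i\rho).
\end{equation}
We use \cite[\S\S33.2, 33.4]{DLMF}, whose formulae remain valid for real $\ell$; our $\eta$ has the opposite sign. The function $F_\ell$ is bounded and solves $F''+\mathcal VF=0$, where $\mathcal V=1+2\eta/\rho-\ell(\ell+1)/\rho^2$. Consequently
\begin{equation}\label{eq:third}
(F_\ell^2)'''+4\mathcal V(F_\ell^2)'+2\mathcal V'F_\ell^2=0 .
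\end{equation}
The pair $U=F_{\gamma-1}$, $V=F_\gamma$ satisfies
\begin{equation}\label{eq:ladder}
U'=\Bigl(\frac\gamma\rho-\frac\eta\gamma\Bigr)U-\frac K\gamma V,\qquad V'=\frac K\gamma U-\Bigl(\frac\gamma\rho-\frac\eta\gamma\Bigr)V .
\end{equation}
The irregular functions $G_{\gamma-1},G_\gamma$ solve the same system, and $F_{\gamma-1}G_\gamma-F_\gamma G_{\gamma-1}=\gamma/K$. The solutions $G_\ell\pm iF_\ell$ are the outgoing and incoming ones, and their modulus tends to $1$ at infinity.

We write $[f]_n=\int_0^\infty\rho^{-n-2}f(\rho)\,d\rho$, and always $\sigma=(n+1)/2$.

\begin{lemma}\label{lem:mellin}
Let $L=2\ell+1$ and $-1<n<L$. Then
\begin{equation}\label{eq:mellin}
[F_\ell^2]_n=2^{n-1}\int_\R W_{\ell+1-\sigma,n+1}(t)\,\omega_n(\eta+t)\,dt .
\end{equation}
For $n>-1/2$, put $N_\ell(n)=2^{n-1}\|W_{\ell+1-\sigma,n+1}\|_1$ and $R_\ell(n)=[F_\ell^2]_n/N_\ell(n)$. Then
\begin{alignat}{2}
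\frac{N_\ell(n)}{N_\ell(n-1)}&=\frac{4(2n-1)}{n(L^2-n^2)},&\qquad &1/2<n<L,\label{eq:Nratio}\\
R_\ell(n)&=\eta R_\ell(n-1)+\frac{(n-1)^2(L^2-(n-1)^2)}{4(2n-1)(2n-3)}R_\ell(n-2),&&3/2<n<L.\label{eq:kramers}
\end{alignat}
\end{lemma}

\begin{proof}
Let $A=\ell+1+i\eta$ and $0<\re z<\ell+1$. By \cite[13.10.10]{DLMF},
\[
\int_0^\infty\rho^{z-1}{}_1F_1(A;2\ell+2;2i\rho)\,d\rho=2^{-z}e^{i\pi z/2}\frac{\Gamma(z)\Gamma(A-z)\Gamma(2\ell+2)}{\Gamma(A)\Gamma(2\ell+2-z)}.
\]
Here the ray of integration has been rotated, which is allowed because ${}_1F_1(A;2\ell+2;\zeta)=O(|\zeta|^{-\ell-1})$ for $\re\zeta\le0$. Plancherel's theorem for the Mellin transform on the line $z=\ell+1-\sigma-it$ gives \eqref{eq:mellin}. Formula \eqref{eq:Nratio} follows from Lemma \ref{lem:gamma}(i). Multiplying \eqref{eq:third} by $\rho^{1-n}$ and integrating by parts, we obtain the Kramers--Pasternack relation
\[
n(L^2-n^2)[F_\ell^2]_n=4\eta(2n-1)[F_\ell^2]_{n-1}+4(n-1)[F_\ell^2]_{n-2}.
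\]
Together with \eqref{eq:Nratio}, this gives \eqref{eq:kramers}.
\end{proof}

We also need the Laplace transform $q_\ell(b)=\int_0^\infty e^{-b\rho}F_\ell(\rho)^2\rho^{-1}\,d\rho$, $b>0$. The formula \cite[7.622.1]{GR} for a product of two Kummer functions gives
\begin{equation}\label{eq:laplace}
q_\ell(b)=\frac{e^{2\eta\varphi}}4\sum_{j\ge0}\frac{|\Gamma(\ell+1+j+i\eta)|^2}{j!\,\Gamma(2\ell+2+j)}e^{-(\ell+1+j)u},\qquad \varphi=\arctan\frac b2,\quad e^{u}=1+\frac{b^2}4 .
\end{equation}

Finally, put $\xi=1-\mu^2=p^2/E^2$. We will often use
\begin{equation}\label{eq:xi}
\xi\eta^2=a^2,\qquad \xi K^2=\kappa^2-\mu^2\gamma^2 .
\end{equation}

\section{Partial waves and the proof of Theorem \ref{thm:main}}\label{sec:partial}

We use the angular basis of \cite[Section 3]{Suz}. Write $\hat x=x/|x|$. The space $L^2(\mathbb S^{d-1},\C^N)$ has an orthonormal basis made of pairs $e$, $(\alpha\cdot\hat x)e$, where $e$ is a spherical harmonic of some degree $k$, $(\alpha\cdot\hat x)e$ is one of degree $k+1$, and $\alpha_{d+1}e=\epsilon e$. Every $(k,\epsilon)$ occurs.

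Extend $e$ to a homogeneous polynomial. Since $\Delta((\alpha\cdot x)e)=2\alpha\cdot\nabla e$, we have $\alpha\cdot\nabla e=0$, and then $\alpha\cdot\nabla((\alpha\cdot x)e)=(d+2k)e$. It follows that $H$ acts on the partial wave $r^{-(d-1)/2}\bigl(f(r)e(\hat x)+ig(r)(\alpha\cdot\hat x)e(\hat x)\bigr)$, $r=|x|$, through
\[
h_{k,\epsilon}\binom fg=\begin{pmatrix}\epsilon m-a/r&\partial_r+\kappa/r\\-\partial_r+\kappa/r&-\epsilon m-a/r\end{pmatrix}\binom fg .
\]
Solutions of the eigenvalue equation behave like $r^{\pm\gamma}$ at the origin. A boundary condition is needed only when $\gamma<1/2$, and we take the one selecting $r^\gamma$. The distinguished realisation of $H$ is the direct sum of these self-adjoint operators; see \cite{Gal,DR}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The eigenfunction expansion of $h_{k,\epsilon}$ is classical (see \cite{DR} for $m=0$). We recall it because its normalisation matters. Put $e_+=(\kappa+\gamma,a)^T$ and $e_-=(a,\kappa+\gamma)^T$. For $\Phi=\phi_+e_++\phi_-e_-$, the equation $h_{k,\epsilon}\Phi=E\Phi$ becomes
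\[
\phi_\pm'=\pm\Bigl(\frac\gamma r-\frac{aE}\gamma\Bigr)\phi_\pm\mp\frac{E(\kappa\pm\mu\gamma)}\gamma\phi_\mp .
\]
By \eqref{eq:ladder} and \eqref{eq:xi}, a solution satisfying the boundary condition is
\[
\Phi_E(r)=\Bigl(\frac{|E|}{2\gamma^2(\kappa+\gamma)p}\Bigr)^{1/2}\Bigl(\sqrt{\kappa+\mu\gamma}\,U(pr)e_++\sgn(E)\sqrt{\kappa-\mu\gamma}\,V(pr)e_-\Bigr).
\]
Since $|e_\pm|^2=2\kappa(\kappa+\gamma)$ and $e_+\cdot e_-=2a(\kappa+\gamma)$, we have
\begin{equation}\label{eq:density}
|\Phi_E(r)|^2=\frac{|E|}p\,\cD(pr).
\end{equation}

Define $\Psi_E$ in the same way with $G_\ell$ in place of $F_\ell$. As $\det(e_+,e_-)=2\gamma(\kappa+\gamma)$, we get $\det(\Phi_E,\Psi_E)=\sgn E$. For $\im z>0$, the resolvent kernel of $h_{k,\epsilon}$ is built from the regular solution and the solution decaying at infinity. Up to normalisation these are Kummer and Whittaker functions, and they extend continuously to real $z=E$ with $|E|>m$, where they become $\Phi_E$ and $\Psi_E+i\sgn(E)\Phi_E$. So the kernel has continuous boundary values, with imaginary part $\Phi_E(r)\Phi_E(r')^T$. By Stone's formula, the map $\phi\mapsto c(E)=\pi^{-1/2}\int_0^\infty\Phi_E^T\phi\,dr$ is unitary from the spectral subspace for $\{|E|>m\}$ onto $L^2(\{|E|>m\})$, and it diagonalises $h_{k,\epsilon}$.

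Let $c_e$ be the transform of the component of $\Pi u_0$ in the partial wave $e$. Suppose first that all $c_e$ are supported in a bounded set, away from $\pm m$, on which $\psi(p)$ is bounded. For fixed $r$, Plancherel's theorem in $t$ gives
\[
\int_\R\Bigl|\pi^{-1/2}\int e^{-itE}|E|^{-1/2}\psi(p)\Phi_E(r)c_e(E)\,dE\Bigr|^2dt=2\int\frac{\psi(p)^2}{|E|}|\Phi_E(r)|^2|c_e(E)|^2\,dE .
\]
Distinct partial waves are orthogonal on every sphere. By \eqref{eq:density} and Tonelli's theorem, the left side of \eqref{eq:est} therefore equals
\begin{equation}\label{eq:identity}
\sum_e\int_{|E|>m}\Lambda_{k,\epsilon}(E)|c_e(E)|^2\,dE .
\end{equation}
Monotone convergence removes the cut-off. The $c_e$ are arbitrary subject to $\sum_e\|c_e\|_2^2=\|\Pi u_0\|_2^2$, so the formula for $C_{m,a}$ follows. Moreover, $u_0\ne0$ is an extremiser exactly when $u_0=\Pi u_0$ and each $c_e$ vanishes almost everywhere off $\{\Lambda_{k,\epsilon}=C_{m,a}\}$.
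\end{proof}

\section{Proof of Theorem \ref{thm:lowest}}\label{sec:lowest}

\begin{lemma}\label{lem:mono}
Let $b>0$, $\gamma>0$ and $d_\gamma=(q_{\gamma-1}-q_\gamma)/\gamma$. The quantities $q_\gamma(b)$ and $d_\gamma(b)$ are positive and strictly decreasing in $\gamma$. Neither decreases when $\eta$ is replaced by $|\eta|$.
\end{lemma}

\begin{proof}
Set
\[
f_\gamma(u)=K^2\sum_{j\ge0}\frac{|\Gamma(\gamma+j+i\eta)|^2}{j!\,\Gamma(2\gamma+1+j)}e^{-(\gamma+j)u}>0 .
\]
Gauss's summation formula gives $f_\gamma(0)=1$, and clearly $f_\gamma(\infty)=0$. Comparing coefficients, we find
\[
f_\gamma''=\Bigl(\gamma^2+\frac{K^2}{e^u-1}\Bigr)f_\gamma .
\]
The coefficient increases with $\gamma$. So for $\gamma'>\gamma$ the function $f_{\gamma'}-f_\gamma$ has no non-negative interior maximum, and $f_{\gamma'}<f_\gamma$ on $(0,\infty)$. By \eqref{eq:laplace} and the differential equation,
\[
d_\gamma=\frac{e^{2\eta\varphi}f_\gamma(u)}{2K^2},\qquad
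q_\gamma=\frac{e^{2\eta\varphi}(-f_\gamma'-\gamma f_\gamma)(u)}{4K^2}=\frac{e^{2\eta\varphi}}4\int_u^\infty e^{-\gamma(z-u)}\frac{f_\gamma(z)}{e^z-1}\,dz .
\]
All the claims follow, since $f_\gamma$ and $K$ are even in $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lowest}]
By Bernstein's theorem, $w$ is a positive superposition of the weights $e^{-br}/r$ with $b\ge0$. After rescaling, it suffices to compare the numbers $Y=\int_0^\infty e^{-b\rho}\cD(\rho)\rho^{-1}d\rho$ for $b>0$; the case $b=0$ follows by monotone convergence. By \eqref{eq:ladder},
\begin{equation}\label{eq:UV}
2KUV=\gamma(V^2)'+2(\gamma^2/\rho-\eta)V^2 .
\end{equation}
Inserting this in \eqref{eq:D} and using \eqref{eq:xi}, we obtain
\[
Y=2q_\gamma+\frac{\kappa(\kappa+\mu\gamma)}\gamma d_\gamma+\xi\eta\Bigl(\frac b\gamma q_\gamma+\Bigl(2+\frac1\gamma\Bigr)\int_b^\infty q_\gamma\Bigr).
\]
Passing from $(\epsilon,E)$ to $(1,|E|)$ replaces $\eta,\mu$ by $|\eta|,|\mu|$. By Lemma \ref{lem:mono} this does not decrease $Y$, and it increases $Y$ strictly if $\eta<0$.

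Now let $\eta,\mu\ge0$ and replace $k$ by $k+1$. The last term of $Y$ does not increase. The first two terms add up to
\[
(1+\mu)q_{\gamma-1}+(1-\mu)q_\gamma+a^2\Bigl(\frac1\gamma+\frac\mu{\kappa+\gamma}\Bigr)d_\gamma .
\]
Since $d\gamma/d\kappa\ge1$, the new value $\gamma'$ is at least $\gamma+1$, so $q_{\gamma'-1}\le q_\gamma<q_{\gamma-1}$. With Lemma \ref{lem:mono}, this shows that $Y$ is strictly decreasing in $k$.
\end{proof}

\section{Explicit values}\label{sec:explicit}

Let $w=r^{-s}$ and $n=s-2$. In this section $k=0$, $\epsilon=1$ and $E>m$. Thus $\kappa=\kappa_0$, $\gamma=\gamma_0$, $0\le\mu<1$, $\eta\ge a$ and $K\ge\kappa$.

Near the origin $\cD$ is comparable to $\rho^{2\gamma}$. Near infinity it is bounded below, because $\Psi_E$ is bounded there and $\det(\Phi_E,\Psi_E)=1$. So $C_{m,a}=\infty$ unless $1<s<1+2\gamma$, which we now assume. Then $\delta:=\gamma-\sigma>0$. Put $W=W_{\delta,s}$ and
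\[
\langle f\rangle=\frac1{\|W\|_1}\int_\R f(t)W(t)\,dt,\qquad Q_\mu(t)=2\kappa^2+2\mu\kappa\sigma+\mu^2(t^2+\sigma^2-\gamma^2)>0 .
\]

\begin{proposition}\label{prop:Lambda}
We have
\begin{equation}\label{eq:Lambda}
\Lambda_{0,1}(E)=2^{s-1}\|W\|_1\,\psi(p)^2p^n\,X,\qquad X:=\langle Q_\mu(t)\,\omega_n(\eta+t)\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cM=\gamma^{-2}\bigl(K^2(U^2+V^2)+2\eta KUV\bigr)$. By \eqref{eq:ladder}, $\rho\cM'=2K^2\gamma^{-1}(U^2-V^2)$, so an integration by parts gives
\begin{equation}\label{eq:M}
[\cM]_n=\frac{K^2}{\gamma\sigma}[U^2-V^2]_n .
\end{equation}
Next, \eqref{eq:xi} gives $\cD=\xi\cM+\mu^2(U^2+V^2)+\mu\kappa\gamma^{-1}(U^2-V^2)$. For $U$ and $V$, the weights in \eqref{eq:mellin} are
\begin{equation}\label{eq:weights}
W_{\delta,n+1}=((\gamma+\sigma)^2+t^2)W,\qquad W_{\delta+1,n+1}=(\delta^2+t^2)W ,
\end{equation}
and their difference is $4\gamma\sigma W$. Hence
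\[
[\cD]_n=2^n\int_\R\bigl(2\xi K^2+\mu^2(\gamma^2+\sigma^2+t^2)+2\mu\kappa\sigma\bigr)W(t)\,\omega_n(\eta+t)\,dt .
\]
The bracket equals $Q_\mu$ by \eqref{eq:xi}, and $\Lambda_{0,1}=2\psi^2p^n[\cD]_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:massless}]
Here $\mu=0$, $\eta=a$, $Q_0=2\kappa^2$ and $\psi^2p^n=1$. The value of $C_{0,a}$ follows from Theorem \ref{thm:lowest} and \eqref{eq:Lambda}. If $a>0$, the inequalities in Section \ref{sec:lowest} are strict for $k\ge1$ and for $E<0$. So \eqref{eq:identity} identifies the extremisers.
\end{proof}

From now on $m>0$ and $a>0$. For the function $\psi$ of Theorem \ref{thm:massive}, the relation $p^2K^2=\kappa^2p^2+a^2m^2$ gives
\begin{equation}\label{eq:psi}
\psi(p)^2p^n=(a/\theta)^n\times\begin{cases}K^{-n},&n\ge0,\\ \eta^{-n},&n\le0.\end{cases}
\end{equation}
As $E\downarrow m$ we have $\mu\to1$, $\eta\to\infty$ and $K/\eta\to1$. Fatou's lemma and \eqref{eq:Lambda} therefore yield
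\begin{equation}\label{eq:lower}
C_{m,a}\ge2^{s-1}(a/\theta)^n\|W\|_1\langle Q_1\rangle .
\end{equation}
Since $W\sim|t|^{-2s}$, the right side is infinite when $s\le3/2$. So let $n>-1/2$. Lemma \ref{lem:gamma}(i) and \eqref{eq:weights} give
\begin{gather}
v:=\langle t^2\rangle=\frac{\gamma^2-\sigma^2}{2n+1},\qquad
A_-:=\delta^2+v=\frac{(n+1)\delta(2\gamma-n)}{2n+1}=2\gamma\delta-2nv,\qquad A_+:=A_-+4\gamma\sigma,\notag\\
\langle Q_1\rangle=2\kappa^2+2\kappa\sigma-2nv=\langle Q_\mu\rangle-2\xi nv+2(1-\mu)\kappa\sigma .\label{eq:Q}
\end{gather}
In particular, the right side of \eqref{eq:lower} is the number in \eqref{eq:value}. Put $J=\langle\omega_n(\eta+t)\rangle$. By \eqref{eq:weights} and \eqref{eq:xi},
\begin{equation}\label{eq:X}
X=\mu^2A_+R_{\gamma-1}(n)+B_+K^2J=\mu^2A_-R_\gamma(n)+B_-K^2J,\qquad B_\pm=2\xi+\frac{2\mu\sigma(\kappa\mp\mu\gamma)}{K^2},
\end{equation}
and likewise $\langle Q_\mu\rangle=\mu^2A_\pm+B_\pm K^2$. We bound $X$ separately for $n\ge0$ and $n<0$.

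\subsection{The case $s\ge2$}

\begin{proposition}\label{prop:plus}
If $n\ge0$, then $X<K^n\langle Q_1\rangle$.
\end{proposition}

\begin{proof}
\emph{Step 1: $R_{\gamma-1}(n)\le K^n$ for $0\le n<2\gamma-1$.}
By \eqref{eq:mellin}, $R_{\gamma-1}(n)$ is the average of $\omega_n(\eta+t)$ against $W_{\delta,n+1}$. The Cauchy--Schwarz inequality and Lemma \ref{lem:gamma}(ii), (iii) give
\[
R_{\gamma-1}(n)^2\le\Theta:=\left|\frac{\Gamma(\gamma+n/2+i\eta)}{\Gamma(\gamma-n/2+i\eta)}\right|^2 .
\]
Let $n\le2$. By convexity, the slope of $\log|\Gamma(\cdot+i\eta)|$ over $[\gamma-n/2,\gamma+n/2]$ is at most its slope over $[\gamma,\gamma+1]$, which is $\log K$. Thus $\Theta\le K^{2n}$. For $n>2$, the last coefficient in \eqref{eq:kramers} is at most $(2\gamma-1)^2/12\le\gamma^2/3$, while $\eta K\le K^2-\gamma^2/2$. The claim follows by induction on $\lceil n\rceil$.

\emph{Step 2: $J\le K^n(1-\chi/K^2)$ for some $\chi\ge\max\{0,nv-\sigma\gamma/2\}$.}
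Let first $n\le1$. Apply Lemma \ref{lem:gamma}(ii) to the two weights in \eqref{eq:weights} and subtract. With $K_-^2=(\gamma-n/2)^2+\eta^2\le K^2$, we obtain
\[
J^2\le\langle W_{n+1/2,-n}(\eta+t)\rangle=\frac{A_+\Theta-A_-\Theta(1+2n\gamma/K_-^2)}{4\gamma\sigma}=\Theta\Bigl(1-\frac{nA_-}{(n+1)K_-^2}\Bigr).
\]
Since $\Theta\le K^{2n}$ and $\sqrt{1-2z}\le1-z$, we may take $\chi=nA_-/(2n+2)=nv-n\delta/2$. This is admissible because $n\le\sigma$ and $\delta\le\gamma$.

Now let $n>1$. With $y=\eta+t$, consider
\[
\Xi(t)=e^{\pi y}\prod_\pm\frac{\Gamma(\delta+\frac12\pm it)\,\Gamma(\sigma+\frac12\pm iy)}{\Gamma(\gamma+\sigma+\frac12\pm it)} .
\]
In the strip $|\im t|\le1/2$ this function is holomorphic and $O(|t|^{-n-1})$, and it is real on $\R$. So $\int_\R\Xi(t-i/2)\,dt$ is real. On the other hand,
\[
\Xi(t-i/2)=-2\pi i\,(\delta+it)(\gamma+\sigma-it)(\sigma+iy)\,W(t)\,\omega_n(y).
\]
Taking imaginary parts, we get $\langle(\gamma^2-\sigma^2-t^2-2\eta t)\omega_n(y)\rangle=0$, that is, $\langle\omega_{n+2}(y)\rangle=K^2J$. Log-convexity and H\"older's inequality give $J\le(K^2J)^{(n-1)/(n+1)}\langle\omega_1(y)\rangle^{2/(n+1)}$. Since $\omega_1^2\le y^2+1/4$, it follows that
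\[
J\le K^{n-1}\langle\omega_1(y)\rangle\le K^{n-1}(\eta^2+v+1/4)^{1/2}\le K^{n-1}(K^2-2nv)^{1/2}.
\]
So we may take $\chi=nv$.

\emph{Step 3.} By \eqref{eq:X}, \eqref{eq:Q} and $B_+\ge2\xi$,
\[
K^{-n}X\le\langle Q_\mu\rangle-2\xi\chi\le\langle Q_1\rangle+\xi\sigma\gamma-2(1-\mu)\kappa\sigma<\langle Q_1\rangle ,
\]
because $\xi<2(1-\mu)$ and $\gamma<\kappa$.
\end{proof}

\subsection{The case $3/2<s<2$}

The log-convexity used above is not available for $n<0$. We replace it by a comparison with the threshold energy.

\begin{lemma}\label{lem:ratio}
Let $\ell>1/4$, $L=2\ell+1$ and $\eta>0$. Then $\eta^{-n}R_\ell(n)$ is non-decreasing in $n\in(-1/2,L)$, and it is at most $\eta^{-L}\omega_L(\eta)$.
\end{lemma}

\begin{proof}
Write $q=q_\ell$. With $z=8\eta/b$, set
\begin{equation}\label{eq:qtilde}
\tilde q(b)=\frac\pi be^{-z/2}I_L(z/2)=\frac{\sqrt\pi\,z^L}{b\,\Gamma(L+1/2)}\int_0^1e^{-zt}(t(1-t))^{L-1/2}\,dt .
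\end{equation}
We have $\int_0^\infty b^nq\,db=\Gamma(n+1)[F_\ell^2]_n$. By \eqref{eq:qtilde} and the duplication formula,
\[
\int_0^\infty b^n\tilde q\,db=\sqrt\pi(8\eta)^n\frac{\Gamma(L-n)\Gamma(n+1/2)}{\Gamma(L+n+1)}=\Gamma(n+1)N_\ell(n)\eta^n .
\]
Thus $\eta^{-n}R_\ell(n)$ is the average of $q/\tilde q$ against $b^n\tilde q\,db$. By \eqref{eq:laplace}, $q/\tilde q\to\eta^{-L}\omega_L(\eta)$ as $b\to\infty$. In view of Chebyshev's integral inequality, it suffices to show that $q/\tilde q$ is non-decreasing.

Multiply \eqref{eq:third} by $\rho$ and take the Laplace transform. This gives $\mathcal Lq=0$, where
\[
\mathcal L=b(b^2+4)\partial_b^2+(3b^2-8\eta b+4)\partial_b-4(\ell(\ell+1)b+\eta).
\]
The modified Bessel equation gives $\mathcal L\tilde q=4(b\tilde q')'$. Substituting $t\mapsto t/z$ in \eqref{eq:qtilde} shows that $\tilde q$ is a positive superposition of dilates of $h(b)=b^{-1/2}(1-b)_+^\beta$, where $\beta=L-1/2>1$. This $C^1$ function is convex in $\log b$, since
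\[
(b\partial_b)^2h=\Bigl(\frac14+\frac{\beta(\beta-1)b^2}{(1-b)^2}\Bigr)h\qquad(0<b<1).
\]
Hence $\mathcal L\tilde q\ge0$, and
\[
\bigl(b(b^2+4)e^{-4\eta\varphi}(q'\tilde q-q\tilde q')\bigr)'=-e^{-4\eta\varphi}q\,\mathcal L\tilde q\le0 .
\]
The function being differentiated is $O(b^{-2L})$ at infinity, so it is non-negative. Therefore $(q/\tilde q)'\ge0$.
\end{proof}

\begin{proposition}\label{prop:minus}
Let $-1/2<n<0$. Then $\eta^{-n}X$ is bounded in $E>m$. If $d\ge3$, then $X<\eta^n\langle Q_1\rangle$.
\end{proposition}

\begin{proof}
Write $\nu=-n\in(0,\frac12)$ and $B=B_-$, and note that $\gamma>\sigma=(1-\nu)/2>1/4$. Put
\[
\vartheta=\frac{2-\nu}{2(3-2\nu)}\ge\frac13,\qquad P=R_\gamma(0),\qquad
\beta_0=\begin{cases}\gamma/2,&\gamma\le1/2,\\ \gamma(\gamma+1)/3,&\gamma>1/2.\end{cases}
\]

\emph{Step 1: a formula for $J$.} By \eqref{eq:UV},
\[
\cM=2V^2+K^2\gamma^{-2}(U^2-V^2)+\eta\bigl(2V^2/\rho+(V^2)'/\gamma\bigr).
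\]
Combining this with \eqref{eq:M}, we get
\[
\frac{K^2\delta}{\gamma^2\sigma}[U^2-V^2]_n=2[V^2]_n+\eta\,\frac{2\gamma+n+2}\gamma[V^2]_{n+1}.
\]
By \eqref{eq:weights} and \eqref{eq:Nratio}, the three moments here equal $2^{n-1}\|W\|_1$ times $4\gamma\sigma J$, $A_-R_\gamma(n)$ and $4\delta R_\gamma(n+1)/(2\gamma+n+2)$, respectively. So $K^2J=\eta R_\gamma(n+1)+\gamma A_-R_\gamma(n)/(2\delta)$. Eliminating $R_\gamma(n+1)$ by \eqref{eq:kramers} at $n+2$, we arrive at
\begin{equation}\label{eq:J}
K^2J=R_\gamma(n+2)+\vartheta A_-R_\gamma(n).
\end{equation}

\emph{Step 2: boundedness.} Lemma \ref{lem:ratio} gives $\eta^{-n}R_\gamma(n)\le P<1$. We claim that $\eta^{-n}R_\gamma(n+2)\le\eta^2+\beta_0$.

Let $\gamma>1/2$. By Lemma \ref{lem:ratio}, the left side is at most $R_\gamma(2)$. We have $\omega_2(y)\le y^2+1/4$, and the normalised weight $W_{\gamma-1/2,3}$ has variance $((\gamma+1/2)^2-1)/3$. Hence $R_\gamma(2)\le\eta^2+\beta_0$.

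Let $\gamma\le1/2$. By Lemma \ref{lem:ratio}, log-convexity and the arithmetic--geometric mean inequality, the left side is at most
\[
(1-2\gamma)\eta\,\omega_1(\eta)+2\gamma\omega_2(\eta)=\eta^2+\frac\gamma2+\frac{(1-2\gamma)\eta^2}{e^{2\pi\eta}-1}-\frac{2\gamma(\eta^2+1/4)}{e^{2\pi\eta}+1}\le\eta^2+\beta_0 .
\]
Here we used $1-2\gamma\le2\gamma$ and $\coth\pi\eta\le1+1/(\pi\eta)^2$.

Now \eqref{eq:X} and \eqref{eq:J} give
\begin{equation}\label{eq:Xbound}
\eta^{-n}X\le B(\eta^2+\beta_0)+A_-P(\mu^2+\vartheta B).
\end{equation}
The right side is bounded, since $BK^2\le2\kappa^2+4\sigma\kappa$ and $K\ge\kappa$.

\emph{Step 3: the sharp bound.} Let $d\ge3$, so that $K\ge\kappa\ge1$. Write
\[
B=2\xi+B',\qquad B'=\frac{2\mu\sigma(\kappa+\mu\gamma)}{K^2}=\frac{2\xi\mu\sigma}{\kappa-\mu\gamma},\qquad Z=\beta_0-\gamma^2+\vartheta A_- .
\]
By \eqref{eq:Q}, \eqref{eq:Xbound} and $2(1-\mu)\kappa>\xi$,
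\[
\langle Q_1\rangle-\eta^{-n}X>(1-P)A_-(\mu^2+\vartheta B)+2\xi\nu v+\xi\sigma-(2\xi+B')Z .
\]
Split $Z=Z_1+Z_2$ with $Z_1=3A_-/(32\sigma)$. It suffices to prove
\[
\text{(a) } Z\le\nu v+\frac\sigma3,\qquad \text{(b) } B'Z_2\le\frac{\xi\sigma}3,\qquad \text{(c) } B'Z_1\le(1-P)A_-(\mu^2+\vartheta B).
\]

(a) Put $\tau=1-2\nu$. Since $A_-=2\gamma\delta+2\nu v$ and $v\ge\gamma\delta/\tau$,
\[
Z-\nu v=\beta_0-\gamma^2+\frac{2\gamma\delta}3-\frac\nu{3-2\nu}\Bigl((1-\nu)v-\frac{\gamma\delta}3\Bigr)\le\beta_0-\gamma^2+\frac{2\gamma\delta}3-\frac{2\nu\gamma\delta}{9\tau}.
\]
If $\gamma\le1/2$, then $\delta\le\gamma-1/4$ shows that the right side is at most $\gamma(1-\gamma)/3\le1/12\le\sigma/3$. If $\gamma>1/2$, it equals
\[
\frac\nu3(\sigma+\delta)\Bigl(1-\frac{2\delta}{3\tau}\Bigr)\le\frac\nu3\Bigl(\sigma+\frac{3\tau}8\Bigr)\le\frac{2\nu\sigma}3\le\frac\sigma3 .
\]

(b) We have $2\sigma\vartheta-\frac3{16}=\frac{\tau(7-4\nu)}{16(3-2\nu)}\ge0$ and $A_-/(2\sigma)=\delta(2\gamma+\nu)/\tau$. Hence
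\[
Z_2=\beta_0-\gamma^2+\frac{7-4\nu}{16(3-2\nu)}\,\delta(2\gamma+\nu)\le\beta_0-\gamma^2+\frac5{16}\Bigl(\gamma^2-\frac1{16}\Bigr)\le\frac{1-\gamma}6 .
\]
The last step holds because the quadratics $\frac{11}{16}\gamma^2-\frac23\gamma+\frac{143}{768}$ and $\frac{17}{48}\gamma^2-\frac12\gamma+\frac{143}{768}$ have negative discriminants. If $\gamma\ge1$, then $Z_2\le0$. If $\gamma<1$, then $B'\le2\xi\sigma/(1-\gamma)$. In both cases (b) follows.

(c) Put $\zeta=3\mu(\kappa+\mu\gamma)/(16K^2)$, so that $B'Z_1=A_-\zeta$. We have $\vartheta B'\ge\zeta$ and $\mu^2+2\vartheta\xi\ge(2+\mu^2)/3\ge\mu$. So it is enough to show that $\zeta P\le(1-P)\mu$. As $\kappa\le K$, this follows from
\begin{equation}\label{eq:P}
\frac{K+\gamma}{K^2}\cdot\frac P{1-P}\le\frac{16}3 .
\end{equation}
Let $\lambda=\gamma+1/2\ge3/4$. By \eqref{eq:mellin}, $P$ is the integral of $\omega_0(y)$ against the Cauchy density with centre $\eta$ and scale $\lambda$. The function $\omega_0-1_{y>0}$ is odd, and it is negative for $y>0$. Therefore
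\[
1-P\ge\frac1\pi\arctan\frac\lambda\eta\ge\frac{\lambda}{\pi\sqrt{\lambda^2+\eta^2}} .
\]
Since $K\ge1$, we have $\sqrt{\lambda^2+\eta^2}=\sqrt{K^2+\lambda-1/4}\le K+\lambda/2-1/8$. Consequently
\[
\frac P{1-P}\le\frac{\pi K}\lambda+\Bigl(\frac\pi2-1-\frac\pi{8\lambda}\Bigr)\le K\Bigl(\frac{7\pi}{8\lambda}+\frac\pi2-1\Bigr),
\]
the first bracket being positive. So the left side of \eqref{eq:P} is at most
\[
(1+\min\{\gamma,1\})\Bigl(\frac{7\pi}{8\gamma+4}+\frac\pi2-1\Bigr).
\]
This function of $\gamma$ is convex on $[\frac14,1]$ and decreasing on $[1,\infty)$. Its values at $\frac14$ and $1$ are $\frac54(\frac{5\pi}3-1)<5.3$ and $\frac{13\pi}6-2<4.9$. This proves \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:massive}]
We have seen that $C_{m,a}=\infty$ unless $3/2<s<1+2\gamma_0$. In this range, Theorem \ref{thm:lowest}, \eqref{eq:Lambda}, \eqref{eq:psi} and Propositions \ref{prop:plus} and \ref{prop:minus} show that $C_{m,a}<\infty$. For $d\ge3$ they show that every $\Lambda_{k,\epsilon}(E)$ is strictly smaller than the right side of \eqref{eq:lower}. Hence \eqref{eq:value} holds, and there is no extremiser by Theorem \ref{thm:main}.
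\end{proof}

\section{A remark on the free equation}\label{sec:free}

The optimal constant for the free Schr\"odinger equation is $C_{\mathrm S}=\sup_k\esssup_p\lambda_k(p)$ \cite{Wal,BSS}, and Theorem \ref{thm:free} gives $C_{\mathrm S}\le C_{m,0}\le2C_{\mathrm S}$. It is asked at the end of the introduction of \cite{Suz} whether the first inequality can be an equality. It can.

\begin{proposition}
For every $d\ge2$ and $m\ge0$ there is a pair $(w,\psi)$ with $C_{m,0}=C_{\mathrm S}=1$.
\end{proposition}

\begin{proof}
Take $w(r)=r^{-d}(\log r)^{-2}1_{r<1/e}$, and choose $\psi$ so that $\sup_k\widetilde\lambda_k(p)=1$ for all $p$. Then $C_{m,0}=1$. Let $p\to\infty$. The region $r<1/p$ gives $\lambda_0\gtrsim\psi^2p^{d-2}/\log p$. The power series and Landau's bound \cite{Lan} give $J_{k+d/2-1}(t)^2\lesssim\min\{t^d,t^{-2/3}\}$, uniformly in $k\ge1$. Hence $\sup_{k\ge1}\lambda_k\lesssim\psi^2p^{d-2}/(\log p)^2$. Since $m/\sqrt{p^2+m^2}\to0$, we conclude that $\sup_k\widetilde\lambda_k/\lambda_0\to1$. Thus $\lambda_0(p)\to1$, and $C_{\mathrm S}=1$.
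\end{proof}

\end{document}
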